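# Quantum Satake in type $A$: a proof by paths and positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias and Thomas proved that, for generic $q$, the representations of $U_q(\mathfrak{sl}_n)$ form the degree zero part of a 2-category of singular Soergel bimodules for a deformed affine realization. We give a short proof of their main theorem, for all $n\ge2$, by treating elements of Bott–Samelson bimodules as functions on lattice paths. The web relations reduce to one residue identity. Fullness follows because a certain sum of squares cannot vanish. We need no computations with Demazure operators, and no categorification theorem or Hom formula for the deformed realization.

## 1. Introduction

### 1.1. Quantum Satake and a rational identity

Elias [Eli17] proposed an algebraic form of geometric Satake in type $A$, together with a $q$-deformation. It is a 2-functor from $\mathfrak{sl}_n$-webs to singular Soergel bimodules for the affine symmetric group, and he proved it to be an equivalence in degree zero for $n=2,3$. Elias and Thomas [ET26] settled the general case. Their main theorem is restated below as Theorem 3.9.

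Their proof has two long components. The first verifies the web relations, using explicit dual bases and Demazure operators which braid only up to scalars. The second extends the Soergel–Williamson categorification theorem and Hom formula to the deformed realization. The Hom formula enters both the hardest relation and the proof of fullness.

We replace both components by one device. An element of a tensor product of fundamental bimodules can be evaluated on sequences of subsets of $\{1,\dots,n\}$, which we call paths. Merges and splits then act by matrices with product formulas, and the quantum numbers in the web relations come from the classical identity

$$\sum_{j=1}^k\ \prod_{h\ne j}\frac{qz_h-q^{-1}z_j}{z_h-z_j}=[k].\tag{1.1}$$

### 1.2. Fullness by positivity

A morphism out of the unit bimodule gives a function $F$ supported on closed paths. Its self-pairing is a polynomial of the form $\sum_pF(p)^2/e(p)$, whose degree is that of the morphism. At a suitable real point the denominators of closed paths all have the same sign, so this polynomial is nonzero when $F\neq 0$. This excludes negative degrees.

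In degree zero the polynomial is constant, so we may compute it at any point. There is a point at which only dominant paths contribute. By Pieri's rule these count invariant tensors, which gives fullness.

### 1.3. Remarks on earlier work

From [ET26] we take the statement and the definitions, including the functor and its scalars, but no lemmas. Besides standard facts on symmetric polynomials and $U_q(\mathfrak{sl}_n)$, we quote the diagram calculus of [ESW17] and the web presentation of [CKM14, Big18]. For characters and essential surjectivity we also quote Lusztig's form of the Satake isomorphism, and Soergel's theorem for the *finite* symmetric group. All of these underlie [ET26] as well.

Checking relations after localization is a familiar method [ESW17, Remark 1.9], [EW23]. The closest geometric analogue of our model is the action of webs on the equivariant K-theory of convolution varieties [CK18], whose torus fixed points are our paths. For dominant paths in geometric Satake, see [FKK13]. Identity (1.1) belongs to Hall–Littlewood theory [Mac95, III.1], and our matrices resemble the face weights of [JMO88]. Our check of the square relation parallels Bigelow's check for a state sum with constant weights [Big18].

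Using definite forms to control decompositions is an idea of [dCM02, EW14]. Here definiteness is visible term by term, so no Hodge theory is needed. We have not found the argument of §2.3 in the literature.

### 1.4. The flip symmetry

One assertion of [ET26] needs interpretation. The symmetry $\Upsilon_S$ is described there both as a flip of diagrams and as a functor on bimodules, and the latter inverts the scalar $\zeta$. Compatibility with the Satake functor is an equality for the flip, with coefficients left alone. For the semilinear functor it can in general only be an isomorphism. We prove both statements (Lemma 3.6 and Proposition 5.1).

## 2. Bott–Samelson bimodules as functions on paths

### 2.1. The realization and its Frobenius data

Fix $n\ge2$, and put $\Omega=\mathbb Z/n$ and $N=\{1,\dots,n\}$. Let $A$ be the quotient of $\mathbb Q[q^{\pm1},\zeta^{\pm1}]$ by $q^{-2}=\zeta^n$ for odd $n$, and by $q^{-1}=\zeta^{n/2}$ for even $n$. Then $A=\mathbb Q[u^{\pm1}]$, where $(\zeta,q)=(u^2,u^{-n})$ or $(u,u^{-n/2})$ respectively. Put $\Bbbk=\mathbb Q(u)$, $t=\zeta^n=q^{-2}$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$.

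Let $R=A[x_i:i\in\Omega]$, with $\deg x_i=2$. For $i\in\mathbb Z$ set
$$y_i=\zeta^ix_i,\qquad\text{so that}\qquad y_{i+n}=ty_i.$$
View the affine symmetric group $W$ as a group of periodic permutations of $\mathbb Z$, with simple reflections indexed by $\Omega$. The deformed realization is the action $w(y_i)=y_{w(i)}$.

For $P\subsetneq\Omega$, let $R^P$ be the ring of $W_P$-invariants and $\ell(P)$ the length of the longest element of $W_P$. The positive roots of $P$ are
$$\alpha_{ij}=x_i-\zeta^{j-i}x_j=\zeta^{-i}(y_i-y_j),\qquad i<j,\quad i,\dots,j-1\in P,$$
with $(i,j)$ taken modulo $(n,n)$. For $P\subset Q\subsetneq\Omega$, let $\mu^P_Q$ be the product of the positive roots of $Q$ which are not roots of $P$, and define

$$\partial^P_Q:R^P\to R^Q,\qquad \partial^P_Q(f)=\sum_{w\in W_Q/W_P}w(f/\mu^P_Q).\tag{2.1}$$

If $a\notin Q$, then $W_Q$ simply permutes $y_{a+1},\dots,y_{a+n}$. Hence (2.1) is a unit multiple of the classical Frobenius trace for partially symmetric polynomials [Dem73]. It sends $\mu^P_Q$ to $|W_Q/W_P|$, which is the normalization of [ET26, §4.3]. These traces compose along chains of subsets.

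Let $\{\varphi_\iota\}$, $\{\varphi_\iota^*\}$ be dual bases of $R^P$ over $R^Q$. Duality says that the square matrices $(w(\varphi_\iota))$ and $(w(\varphi_\iota^*/\mu^P_Q))$ are inverse transposes. Multiplying them in the other order gives, for $w\in W_Q$,

$$\sum_\iota w(\varphi_\iota)\,\varphi_\iota^*=\begin{cases}\mu^P_Q& w\in W_P,\\0&\text{otherwise.}\end{cases}\tag{2.2}$$

Write $X(1)_d=X_{d+1}$ for the grading shift. A *singular Bott–Samelson bimodule* is a tensor product of induction bimodules ${}_{R^P}(R^P)_{R^Q}$ and restriction bimodules ${}_{R^Q}(R^P)_{R^P}(\ell(Q)-\ell(P))$.

Put $\hat a=\Omega\setminus\{a\}$. We write $R_a,R_{ab},R_{abc}$ for the rings $R^P$ in which $P$ omits the listed residues, and $\partial^{abc}_{ac}$, $\mu^{abc}_{ac}$ and so on for the corresponding data. For $b=a+k$ with $1\le k\le n$, define the $(R_b,R_a)$-bimodule
$$B_{ba}=R_{ab}(k(n-k)).$$
It is a Bott–Samelson bimodule, and for $k=n$ it is the unit bimodule $R_a$.

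### 2.2. Paths

Fix $a\in\mathbb Z$ and a word $(k_1,\dots,k_d)$ with letters in $N$. Put $a_r=a+k_1+\dots+k_r$ and
$$B=B_{a_da_{d-1}}\otimes\dots\otimes B_{a_1a_0}.$$
Thus words list the tensor factors from right to left. Ignoring the shift, $B$ is a commutative ring.

A *path* is a sequence $p=(I_1,\dots,I_d)$ of subsets of $N$ with $|I_r|=k_r$. We identify subsets with their indicator vectors, and put $\operatorname{wt}p=\sum_rI_r\in\mathbb Z^n$. Take variables $z=(z_1,\dots,z_n)$ and write $t^\eta z=(t^{\eta_i}z_i)_i$. The *positions* of $p$ are $z^{(r)}=t^{I_1+\dots+I_r}z$.

An element $f\in B_{b+k,b}$ is a polynomial in $y_{b+1},\dots,y_{b+n}$, symmetric in the first $k$ variables and in the last $n-k$. Let $f[I;z]$ be obtained by substituting $(z_i)_{i\in I}$ for the first group and the remaining $z_i$ for the second. For a symmetric polynomial $g$,

$$g(y_{b+1},\dots,y_{b+n})[I;z]=g(z),\qquad g(y_{b+k+1},\dots,y_{b+k+n})[I;z]=g(t^Iz).\tag{2.3}$$

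Therefore the rule
$$(f_d\otimes\dots\otimes f_1)(p)=\prod_rf_r[I_r;z^{(r-1)}]$$
defines $F(p)\in A[z]$ for every $F\in B$. Evaluation at $p$ is a ring homomorphism, and $F(wp)=w(F(p))$ for $w\in S_n$. For a path $p'$ followed by $p''$ we have

$$(F''\otimes F')(p'p'')=F'(p')\cdot F''(p'')\big|_{z\mapsto t^{\operatorname{wt}p'}z}.\tag{2.4}$$

**Lemma 2.1.** *An element of $B$ is determined by its values on paths.*

*Proof.* Write $F=\sum\varphi_\iota\otimes F_\iota$, where $\{\varphi_\iota\}$ is a basis of the leftmost factor as a right module. By (2.2) the matrix $(\varphi_\iota[I;z])$ has nonzero determinant, and this persists when the variables are rescaled. So if $F$ vanishes on all paths, then so does each $F_\iota$, by (2.4). Now use induction on $d$. ∎

### 2.3. A sum of squares

In this subsection we extend scalars to $\Bbbk$. For disjoint $I,J\subset N$ put $\langle I|J\rangle=\prod_{i\in I,\,j\in J}(z_j-z_i)$. Define
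$$e(p)=\prod_r\langle I_r|N\setminus I_r\rangle(z^{(r-1)}),\qquad \int F=\sum_p\frac{F(p)}{e(p)}.$$
Each $e(p)$ has degree $\Delta=\sum k_r(n-k_r)$ in $z$, and $\Delta$ is also the grading shift in $B$. Let $\Bbbk[z]B$ be the $\Bbbk[z]$-span of $B$ in the ring of $\Bbbk[z]$-valued functions on paths.

**Lemma 2.2.** *If $F\in\Bbbk[z]B$, then $\int F$ is a polynomial.*

*Proof.* We may assume $F=f\otimes F'$, with $f$ in the leftmost factor. By (2.1), $g(z)=\sum_If[I;z]/\langle I|N\setminus I\rangle$ is a symmetric polynomial. Summing over the last step gives the factor $g(z^{(d-1)})$. By (2.3), this factor can be absorbed into $F'$ through the left action. Now use induction on $d$. ∎

Say that $F$ *has weight* $\eta$ if it vanishes on all paths of weight other than $\eta$.

**Lemma 2.3.** *Let $F\in\Bbbk[z]B$ have weight $\eta$.*

1. *If $F\ne0$, then $\int F^2\ne0$.*
2. *If $\eta_i\ne\eta_j$, then $z_i-z_j$ divides $\int F^2$.*

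*Proof.* (1) Embed $\mathbb Q(u,z_1,\dots,z_n)$ in $\mathbb R$ by choosing algebraically independent values. Take $z_1<\dots<z_n$, and take $u$ so close to $1$ that every position of every path is increasing. At such a position, the number of negative factors in $\langle I|N\setminus I\rangle$ is $\sum_{i\in I}i-\binom{|I|+1}2$. So, for a fixed word, the sign of $e(p)$ depends only on $\operatorname{wt}p$. All nonzero terms of $\int F^2$ therefore have the same sign.

(2) Let $s$ be the transposition $(i\,j)$. Write $F=\sum c_\iota F_\iota$ with $c_\iota\in\Bbbk[z]$ and $F_\iota\in B$, and put $F'=\sum s(c_\iota)F_\iota$. Then $F'(sp)=s(F(p))$, so $F'$ has weight $s\eta\ne\eta$, and $FF'=0$. Also $F-F'=(z_i-z_j)G$ with $G\in\Bbbk[z]B$. Thus $\int F^2=(z_i-z_j)\int FG$, and Lemma 2.2 applies. ∎

Now suppose $\sum k_r=mn$, so that $B$ is an $(R_a,R_a)$-bimodule. A path is *closed* if its weight is $(m,\dots,m)$. It is *dominant* if the weight of each initial segment is weakly decreasing.

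**Proposition 2.4.** *There are no nonzero bimodule maps $R_a\to B$ of negative degree. The dimension of the space of degree zero maps is at most the number of dominant closed paths.*

*Proof.* Let $F$ be the image of $1$ under a map of degree $\delta$. It commutes with
$$y_{a+1}+\dots+y_{a+n}=t^{-m}(y_{a_d+1}+\dots+y_{a_d+n}).$$
By (2.3), this means $F(p)\sum_i(t^{(\operatorname{wt}p)_i-m}-1)z_i=0$. So $F$ has weight $(m,\dots,m)$. Its values are homogeneous of degree $(\Delta+\delta)/2$ in $z$, so $\int F^2$ is a homogeneous polynomial of degree $\delta$ in $z$. If $\delta<0$ it vanishes, and $F=0$ by Lemma 2.3(1).

Let $\delta=0$. We compute the constant $\int F^2$ at the point $z^\circ=(t^{n-1},\dots,t,1)$. For weakly decreasing $\eta$, the coordinates of $t^\eta z^\circ$ are distinct. Hence $e(p)(z^\circ)\neq0$ whenever all proper initial segments of $p$ are dominant.

Group the nondominant paths by their shortest nondominant initial segment $p'$. Put $\eta=\operatorname{wt}p'$ and $z'=t^\eta z$. Since the last step of $p'$ adds $0$ or $1$ to each coordinate, $\eta_{i+1}=\eta_i+1$ for some $i$. Thus $z_i'=z_{i+1}'$ at $z=z^\circ$.

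By (2.4), the function $F'':p''\mapsto F(p'p'')$ lies in $\Bbbk[z']B''$, where $B''$ is the bimodule of the remaining letters, evaluated in the variables $z'$. It has weight $(m,\dots,m)-\eta$, whose entries $i$ and $i+1$ differ. The group contributes $e(p')^{-1}\int(F'')^2$, and this vanishes at $z^\circ$ by Lemma 2.3(2). Consequently
$$\int F^2=\sum_{p\text{ dominant and closed}}\frac{F(p)(z^\circ)^2}{e(p)(z^\circ)}.$$
By Lemma 2.3(1), the linear map $F\mapsto(F(p)(z^\circ))_p$, with $p$ ranging over dominant closed paths, is injective. ∎

## 3. The quantum Satake functor

### 3.1. Colored webs

The $A$-linear 2-category $\mathrm{Webs}^\Omega$ consists of webs up to isotopy, with regions colored by $\Omega$. An upward strand labeled $k\in\{1,\dots,n-1\}$ with color $a$ on its right has color $a+k$ on its left. The generators are cups, caps, tags, upward merges $M_{k,l}:k\otimes l\to k+l$, and upward splits $S_{k,l}:k+l\to k\otimes l$. A tag joins strands $k$ and $n-k$, both inward or both outward, and points to one side.

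An edge labeled $n$ is deleted, leaving a tag pointing where it was. A web with a label above $n$ is zero. Put $\varepsilon_k=(-1)^{k(n-k)}=(-1)^{k(n-1)}$. The relations are the following, with their mirror images and arrow reversals.

- **(W1)** Moving a tag to the other side of its strand multiplies the web by $\varepsilon_k$.
- **(W2)** Two consecutive tags on the same side cancel.
- **(W3)** $M_{k+l,m}(M_{k,l}\otimes1)=M_{k,l+m}(1\otimes M_{l,m})$ for $k+l+m\le n$.
- **(W4)** $M_{k-1,1}S_{k-1,1}=[k]$ for $2\le k\le n$.
- **(W5)** $(M_{k-1,1}\otimes1)(1\otimes S_{1,1}M_{1,1})(S_{k-1,1}\otimes1)=S_{k,1}M_{k,1}+[k-1]$ for $2\le k\le n$.

Let $\mathrm{Rep}_q^\Omega$ be the 2-category with objects $\Omega$, whose 1-morphisms $a\to b$ are the finite-dimensional type 1 representations of $U_q(\mathfrak{sl}_n)$ over $\Bbbk$ with weights in the class $b-a$ modulo the root lattice. By [CKM14, Theorem 3.3.1] and [Big18, Proposition 1], it is the additive Karoubi envelope of $\mathrm{Webs}^\Omega\otimes\Bbbk$. The upward strand $k$ corresponds to the $k$-th fundamental representation.

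### 3.2. Soergel diagrams

Let $\mathcal D$ be the 2-category of diagrams of [ESW17] for the traces (2.1), modulo the linear combinations that evaluate to the zero bimodule map. This is the target used in [ET26]. Isotopic diagrams are equal in $\mathcal D$ [ESW17, Claim 1.6].

For distinct $a,b,c\in\Omega$, the *triangle* consists of three arcs crossing pairwise, around a region labeled $\Omega\setminus\{a,b,c\}$. By the formulas for crossings in [ESW17, §2.3], its two upright forms evaluate to

$$\begin{aligned}\mathsf m_{cba}&:B_{cb}\otimes B_{ba}\to B_{ca},& f\otimes g&\mapsto\partial^{abc}_{ac}(fg),\\ \mathsf s_{cba}&:B_{ca}\to B_{cb}\otimes B_{ba},& h&\mapsto\textstyle\sum_\iota\partial^{abc}_{bc}(h\varphi_\iota)\otimes\varphi_\iota^*.\end{aligned}\tag{3.1}$$

Here $\varphi_\iota,\varphi^*_\iota$ are dual bases of $R_{ab}$ over $R_b$. For $c=a$, the same formulas give the *double cap* and *double cup*, each made of two nested arcs.

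### 3.3. The functor $\mathrm{GS}_\zeta$

**Definition 3.1.** Take units $\lambda_k,\nu_k\in A$ for $0<k<n$, and units $\lambda_{k,l},\nu_{k,l}\in A$ for $k,l>0$ with $k+l<n$. Set $\lambda_{k,n-k}=\lambda_k$ and $\nu_{k,n-k}=\varepsilon_k\nu_{n-k}$. Put $\beta_{k,l}=(-q)^{kl}\zeta^{kl(k+l)/2}$. The scalars are *admissible* if

$$\lambda_k=\lambda_{n-k},\qquad\nu_k=\nu_{n-k},\qquad\lambda_k\nu_k=1,\tag{3.2}$$

$$\lambda_{k,l}\lambda_{k+l,m}=\lambda_{k,l+m}\lambda_{l,m}\quad(k+l+m\le n),\quad\text{and likewise for }\nu,\tag{3.3}$$

$$\lambda_{k,1}\nu_{k,1}=\beta_{k,1}\quad(0<k<n).\tag{3.4}$$

**Example 3.2.** Since $\beta_{k,n-k}=\varepsilon_k$ and $\beta$ satisfies (3.3), the choice $\lambda_{k,l}=\beta_{k,l}$, $\nu_{k,l}=1$, $\lambda_k=\nu_k=\varepsilon_k$ is admissible.

**Lemma 3.3.** *Any family of units satisfying (3.3) is determined by its terms with $l=1$, and has the form $g_{k+l}/(g_kg_l)$. For admissible scalars, $\lambda_{k,l}$ and $\nu_{k,l}$ are symmetric in $k,l$, and $\lambda_{k,l}\nu_{k,l}=\beta_{k,l}$.*

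*Proof.* Taking $m=1$ in (3.3) determines $\lambda_{k,l+1}$ recursively. With $g_k=\lambda_{1,1}\lambda_{2,1}\cdots\lambda_{k-1,1}$, the family $g_{k+l}/(g_kg_l)$ satisfies (3.3) and agrees with $\lambda_{k,l}$ for $l=1$. Finally, $\lambda\nu$ and $\beta$ both satisfy (3.3), and they agree for $l=1$. ∎

**Definition 3.4** ([ET26, §5.4]). Fix admissible scalars. The assignment $\mathrm{GS}_\zeta$ sends the color $a$ to $\hat a$. It sends a strand of either orientation, with $b$ on its left and $a$ on its right, to $B_{ba}$. On generators it is as follows.

- A cup or cap labeled $k$ goes to the double cup or cap, multiplied by $\varepsilon_k$ if it is oriented from left to right.
- A left-pointing tag with lower label $k$ goes to $\lambda_k\,\mathrm{id}$ if it is inward, and to $\nu_k\,\mathrm{id}$ if it is outward.
- $M_{k,l}$ goes to $\lambda_{k,l}\mathsf m$, and $S_{k,l}$ goes to $\nu_{k,l}\mathsf s$.

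The last rule remains correct for $k+l=n$. Indeed, sliding the tag onto the left leg writes $M_{k,n-k}$ as an inward left-pointing tag followed by a right-to-left cap. Similarly, $S_{k,n-k}$ is a left-to-right cup followed by an outward left-pointing tag with lower label $n-k$.

**Theorem 3.5.** *This defines a 2-functor $\mathrm{GS}_\zeta:\mathrm{Webs}^\Omega\to\mathcal D$ over $A$, with values in degree zero.*

The proof is in §4.

The symmetry $\sigma$ adds $1$ to all colors, and $\mathrm{rot}$ rotates diagrams by $180^\circ$. The symmetries $\Upsilon_W$ of webs and $\Upsilon_S$ of Soergel diagrams reflect in a horizontal line and negate all colors. Let $\mathrm{scl}$ multiply a web by $\varepsilon_k$ for each upward boundary point labeled $k$. It is isomorphic to the identity 2-functor.

**Lemma 3.6.** *On diagrams, with coefficients left unchanged,*
$$\mathrm{GS}_\zeta\,\sigma=\sigma\,\mathrm{GS}_\zeta,\qquad \mathrm{rot}\,\mathrm{GS}_\zeta=\mathrm{GS}_\zeta\,\mathrm{rot}\,\mathrm{scl},\qquad \mathrm{GS}_\zeta\,\Upsilon_W=\Upsilon_S\,\mathrm{GS}_\zeta.$$

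*Proof.* The underlying diagrams agree, so we compare scalars on generators. They do not depend on colors, which settles $\sigma$.

Rotation reverses the horizontal direction of a cup or cap, changing its scalar by $\varepsilon_k$. Rotating a tag takes one cup and one cap, exactly one of which runs left to right, so it also contributes $\varepsilon_k$. A merge or split can be rotated using only right-to-left cups and caps. These signs agree with $\mathrm{scl}$, because $\varepsilon_k\varepsilon_l\varepsilon_{k+l}=1$.

The flip preserves the horizontal direction of cups and caps. It exchanges the two labels of a tag, and it sends $M_{k,l}$ and $S_{k,l}$ to the rotations of $M_{l,k}$ and $S_{l,k}$. Now use (3.2) and Lemma 3.3. ∎

### 3.4. Fullness and faithfulness

For the rest of §3 we work over $\Bbbk$. Let $m\mathcal S\mathbb S\mathrm{Bim}$ be the 2-category with objects $\hat a$, whose 1-morphisms $\hat a\to\hat b$ are the summands of finite sums of shifts of singular Bott–Samelson $(R_b,R_a)$-bimodules. It is additive and idempotent complete, so $\mathrm{GS}_\zeta$ extends to
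$$\mathbb{GS}_\zeta:\mathrm{Rep}_q^\Omega\to m\mathcal S\mathbb S\mathrm{Bim}.$$

**Theorem 3.7.** *For parallel 1-morphisms $X,Y$, the map $\operatorname{Hom}(X,Y)\to\operatorname{Hom}^0(\mathbb{GS}_\zeta X,\mathbb{GS}_\zeta Y)$ is bijective, and $\operatorname{Hom}^\delta(\mathbb{GS}_\zeta X,\mathbb{GS}_\zeta Y)=0$ for $\delta<0$.*

*Proof.* It suffices to treat tensor products of strands. Cups and caps go to adjunctions of degree zero, and tags are isomorphisms. So we may assume that $X$ is the unit and $Y$ is an upward word, with $\sum k_r=mn$.

By semisimplicity, a nonzero map from the unit to $Y$ has a left inverse, so its image is nonzero. This proves injectivity. By Pieri's rule, the multiplicity of the trivial representation in $Y$ is the number of dominant closed paths. Proposition 2.4 gives the remaining claims. ∎

Let $L_\gamma:a\to b$ be irreducible of highest weight $\gamma$, and put $B_\gamma=\mathbb{GS}_\zeta(L_\gamma)$. Theorem 3.7 shows that the $B_\gamma$ are indecomposable and pairwise nonisomorphic. They remain so up to shift, since an isomorphism of nonzero degree, or its inverse, would have negative degree.

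### 3.5. Characters

Let $\mathcal H$ be the Hecke algebra of $W$ over $\mathbb Z[v^{\pm1}]$, with standard basis $H_w$ and Kazhdan–Lusztig basis $\underline H_w$. Put
$$C_P=\sum_{w\in W_P}v^{\ell(P)-\ell(w)}H_w,\qquad\pi_P=\sum_{w\in W_P}v^{\ell(P)-2\ell(w)}.$$
The Hecke algebroid [Wil11, §2.3] has morphism spaces ${}^Q\mathcal H^P=C_Q\mathcal H\cap\mathcal HC_P$, with composition $h*_Ph'=hh'/\pi_P$. The space ${}^Q\mathcal H^P$ has a basis $\underline H_\psi$ indexed by double cosets $\psi\in W_Q\backslash W/W_P$, where $\underline H_\psi$ is the Kazhdan–Lusztig element of the longest element of $\psi$.

For a singular Bott–Samelson bimodule $X$, given as a tensor product, let $\mathrm{bs}(X)$ be the $*$-product in which each induction or restriction for $P\subset Q$ contributes $C_Q$.

For a dominant weight $\gamma=(\gamma_1\ge\dots\ge\gamma_n)$ and $b=a+\sum\gamma_i$, let $\psi_a(\gamma)\in W_{\hat b}\backslash W/W_{\hat a}$ be the double coset of

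$$a+i\longmapsto b+i-n\gamma_i\qquad(i\in N).\tag{3.5}$$

This is the indexing of [ET26, §2]. We quote two results.

**(L)** (Lusztig [Lus83]; see also [Kno05].) The map $\psi_a$ is a bijection from the dominant $\mathfrak{sl}_n$-weights of class $b-a$ to $W_{\hat b}\backslash W/W_{\hat a}$. The linear map $[L_\gamma]\mapsto\underline H_{\psi_a(\gamma)}$ takes tensor products to $*$-products.

This is usually stated for the double cosets $S_n\mathsf t_\gamma S_n$ of translations in the extended affine Weyl group. To pass between the two forms, note that (3.5) is $\omega^b\mathsf t_{-\gamma}\omega^{-a}$, where $\omega(i)=i+1$ has length zero. The sign of $\gamma$ is absorbed by duality, which is an automorphism of the representation ring.

**(S)** (Soergel [Soe07]; see also [Wil11, Theorem 2].) Let $S_n$ permute the variables of a polynomial ring $R$ in $n$ variables over $\Bbbk$. There is an algebra homomorphism from the Hecke algebra of $S_n$ to the split Grothendieck ring of finitely generated graded $R$-bimodules, with $v\mapsto[R(1)]$ and $C_P\mapsto[R\otimes_{R^P}R(\ell(P))]$.

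**Theorem 3.8.** *Every 1-morphism $\hat a\to\hat b$ of $m\mathcal S\mathbb S\mathrm{Bim}$ is a sum of shifts of the $B_\gamma$. There is a unique $\mathbb Z[v^{\pm1}]$-linear map $\mathrm{ch}$ from the split Grothendieck group of these 1-morphisms to ${}^{\hat b}\mathcal H^{\hat a}$ with $\mathrm{ch}(X)=\mathrm{bs}(X)$ for all Bott–Samelson bimodules $X$. It is bijective and multiplicative, and $\mathrm{ch}(B_\gamma)=\underline H_{\psi_a(\gamma)}$.*

*Proof.* Finitely generated graded bimodules satisfy Krull–Schmidt. So their split Grothendieck groups are free $\mathbb Z[v^{\pm1}]$-modules on the indecomposables up to shift.

Each defining relation of $\mathcal H$ lies in the Hecke algebra of some $W_{\hat a}\cong S_n$, which acts on $R$ by permuting variables. So (S) gives a homomorphism $E$ on all of $\mathcal H$, with $E(C_P)=[R\otimes_{R^P}R(\ell(P))]$ for every $P\subsetneq\Omega$.

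As in [Wil11], induce an $(R^Q,R^P)$-bimodule $X$ to
$$\widetilde X=R\otimes_{R^Q}X\otimes_{R^P}R(\ell(P)).$$
The module $R(\ell(P))$ is free over $R^P$ of graded rank $\pi_P$. This has two consequences. First, $[X]\mapsto[\widetilde X]$ is injective, because restricting back multiplies $[X]$ by a nonzero Laurent polynomial. Second, $[\widetilde X][\widetilde Y]=\pi_P[\widetilde{X\otimes_{R^P}Y}]$. For the induction and restriction bimodules attached to $P\subset Q$, we have $[\widetilde X]=E(C_Q)$. Hence, for every Bott–Samelson bimodule,

$$[\widetilde X]=E(\mathrm{bs}(X)).\tag{3.6}$$

Let $b=a+k$ with $0<k<n$. Factoring $C_{\hat b}$ over the cosets of $W_{\hat a\cap\hat b}$ gives
$$\mathrm{bs}(B_{ba})=C_{\hat b}C_{\hat a}/\pi_{\hat a\cap\hat b}=\sum_{w\in W_{\hat b}W_{\hat a}}v^{\ell_{\max}-\ell(w)}H_w,$$
where $\ell_{\max}$ is the greatest length in $W_{\hat b}W_{\hat a}$. This element is bar-invariant, so it is the Kazhdan–Lusztig element of that double coset. For the fundamental weight $\varpi_k=(1^k,0^{n-k})$, the permutation (3.5) preserves $\{b+1,\dots,b+n\}$, so it lies in $W_{\hat b}$. Thus $\mathrm{bs}(B_{ba})=\underline H_{\psi_a(\varpi_k)}$.

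Each $[L_\gamma]$ is an integer combination of products of fundamental classes. So $[B_\gamma]$ is the same combination of Bott–Samelson classes, and by (L), $\underline H_{\psi_a(\gamma)}$ is that combination of their elements $\mathrm{bs}$. Now (3.6) gives $[\widetilde B_\gamma]=E(\underline H_{\psi_a(\gamma)})$.

Let $X$ be any Bott–Samelson $(R_b,R_a)$-bimodule, and expand $\mathrm{bs}(X)=\sum h_\gamma\underline H_{\psi_a(\gamma)}$. Applying $E$ and using injectivity gives $[X]=\sum h_\gamma[B_\gamma]$. By Krull–Schmidt, every indecomposable summand of $X$ is a shift of some $B_\gamma$. So the $[B_\gamma]$ form a basis, and the isomorphism $[B_\gamma]\mapsto\underline H_{\psi_a(\gamma)}$ sends $[X]$ to $\mathrm{bs}(X)$. Uniqueness and multiplicativity follow because Bott–Samelson classes span. ∎

By uniqueness, $\mathrm{ch}$ is the character map of [ET26, §3.5]. There, $B_\psi$ denotes the indecomposable bimodule whose character is the standard basis element of $\psi$ plus lower terms. Theorem 3.8 shows that it exists, is unique, and equals $B_\gamma$ for $\psi=\psi_a(\gamma)$.

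A 2-functor is a *degree zero equivalence* if it is bijective on objects, satisfies the conclusions of Theorem 3.7, and reaches every 1-morphism up to sums and shifts after passing to the Karoubi envelope. Collecting our results gives the main theorem of [ET26].

**Theorem 3.9.** *Let $n\ge2$, and fix any admissible scalars, for instance those of Example 3.2.*

1. *Definition 3.4 gives a 2-functor $\mathrm{GS}_\zeta:\mathrm{Webs}^\Omega\to\mathcal D$ over $A$.*
2. *It intertwines $\sigma,\mathrm{rot},\Upsilon_W$ with $\sigma,\mathrm{rot},\Upsilon_S$, as in Lemma 3.6 and Proposition 5.1.*
3. *Over $\Bbbk$ it extends to $\mathbb{GS}_\zeta:\mathrm{Rep}^\Omega_q\to m\mathcal S\mathbb S\mathrm{Bim}$.*
4. *Over $\Bbbk$ both 2-functors are degree zero equivalences to $m\mathcal S\mathbb S\mathrm{Bim}$, and $\mathbb{GS}_\zeta$ categorifies the Satake isomorphism (L).*
5. *Over $\Bbbk$, $\mathrm{ch}(B_\psi)=\underline H_\psi$ for every $\psi\in W_{\hat b}\backslash W/W_{\hat a}$.*

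## 4. Checking the web relations

We now prove Theorem 3.5, working over $A$.

### 4.1. Isotopy and tags

An isotopy of webs induces an isotopy of Soergel diagrams, so only the signs need checking. In a zigzag, either both extrema run left to right or neither does. A full turn of a vertex adds one left-to-right extremum to each leg, and $\varepsilon_k\varepsilon_{n-k}=\varepsilon_k\varepsilon_l\varepsilon_{k+l}=1$. So $\mathrm{GS}_\zeta$ respects isotopy.

A right-pointing tag with lower label $k$ is the half turn of a left-pointing tag with lower label $n-k$. The half turn adds one left-to-right extremum, so the scalar is $\varepsilon_k\lambda_{n-k}$ or $\varepsilon_k\nu_{n-k}$. All versions of (W1) and (W2) now follow from (3.2).

Up to rotation and mirror image, reversing the arrows of an upward web exchanges $M$ with $S$ and reverses the order of composition. This operation fixes (W4) and (W5). It remains to check (W3), its analogue for splits, and (W4) and (W5) with their mirror images.

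### 4.2. Merges and splits on paths

The remaining webs are all upward. We color their regions by integers and keep the edges labeled $n$, which carry unit bimodules. For disjoint $I,J\subset N$ put $\langle I|J\rangle_q=\prod_{i\in I,\,j\in J}(qz_j-q^{-1}z_i)$. Define operators on functions on paths, for $|I|=l$ and $|J|=k$, by
$$(\mathbf MF)(K)=\sum_{I\sqcup J=K}\frac{F(I,J)}{\langle I|J\rangle},\qquad(\mathbf SG)(I,J)=\begin{cases}\langle I|J\rangle_q\,G(I\sqcup J)&I\cap J=\emptyset,\\0&\text{otherwise.}\end{cases}$$

**Lemma 4.1.** *Let $b=a+l$ and $c=b+k\le a+n$. Put $\chi_{cba}=\lambda_{k,l}\prod_{a<i\le b<j\le c}(-\zeta^i)$. Then*
$$\mathrm{GS}_\zeta(M_{k,l})=\chi_{cba}\,\mathbf M,\qquad\mathrm{GS}_\zeta(S_{k,l})=\chi_{cba}^{-1}\,\mathbf S.$$

*Proof.* We have $\mu^{abc}_{ac}=\prod_{a<i\le b<j\le c}\zeta^{-i}(y_i-y_j)$. For disjoint $I,J$, the value $(f\otimes g)(I,J)$ is $fg$ evaluated with $z_I$ in places $a+1,\dots,b$ and $z_J$ in places $b+1,\dots,c$. So the first formula is (2.1).

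For the second, divide $y_{b+1},\dots,y_{b+n}$ into consecutive blocks $Y,Z,X$ of sizes $k$, $n-k-l$, $l$. Thus $X=t\cdot(y_{a+1},\dots,y_b)$. Evaluate $\mathsf s(G)$, given by (3.1), on a path $(I,J)$, and put $z'=t^Iz$.

In the right tensor factor, $X$ receives the coordinates $z'_I$. In the left factor, $Y$ receives $z_J'$, and the trace sums over the $l$-subsets $I'\subset N\setminus J$, with $X$ receiving $z'_{I'}$. By (2.2), the sum over $\iota$ vanishes unless $I'=I$. So the value is zero unless $I\cap J=\emptyset$.

If $I\cap J=\emptyset$, the value is $G(I\sqcup J)$ times $\mu^{ab}_b/\mu^{abc}_{bc}$. This ratio is the product of the roots between $Y$ and $X$, and it evaluates to
$$\zeta^{-l((b+1)+\dots+c)}\prod_{i\in I,\,j\in J}(z_j-tz_i)=\langle I|J\rangle_q\prod_{a<i\le b<j\le c}q^{-1}\zeta^{-j}.$$
Finally, the mean of $j-i$ over the $kl$ pairs in the last product is $(k+l)/2$. So the scalars in front of $\mathbf M$ and $\mathbf S$ multiply to $\lambda_{k,l}\nu_{k,l}/\beta_{k,l}$, which is $1$ by Lemma 3.3. ∎

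The operator $\mathbf M$ lowers the degree in $z$ by $kl$, and $\mathbf S$ raises it by $kl$. The shift in $B_{cb}\otimes B_{ba}$ exceeds that in $B_{ca}$ by $2kl$. So both maps have degree zero, including the double cups and caps.

Both operators preserve the weights of paths. By (2.4), inside a longer word they act on consecutive steps by the same formulas, with $z$ replaced by the position at which those steps begin. By Lemma 2.1, it is enough to check relations on paths.

### 4.3. Associativity

Both composites of two operators $\mathbf M$ send $F$ to
$$K\longmapsto\sum_{I\sqcup J\sqcup L=K}\frac{F(I,J,L)}{\langle I|J\rangle\langle I|L\rangle\langle J|L\rangle}.$$
Here we use that $z\mapsto t^Iz$ does not affect $\langle J|L\rangle$. Likewise, both composites of two operators $\mathbf S$ give $\langle I|J\rangle_q\langle I|L\rangle_q\langle J|L\rangle_q\,G(I\sqcup J\sqcup L)$ on pairwise disjoint triples, and zero on other triples. By (3.3), $\chi_{dca}\chi_{cba}=\chi_{dba}\chi_{dcb}$ for $a<b<c<d\le a+n$. This proves (W3) and its analogue for splits.

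### 4.4. The digon

In (W4), (W5) and their mirror images, each merge is paired with a split having the same three colors. So the scalars $\chi$ cancel, and we may compute with $\mathbf M$ and $\mathbf S$.

Put $\theta(x,x')=(qx'-q^{-1}x)/(x'-x)$ and $\theta_{ij}=\theta(z_i,z_j)$. Direct substitution gives

$$\theta_{ij}+\theta_{ji}=[2],\qquad\theta_{ij}\,\theta(z_j,tz_i)=1.\tag{4.1}$$

For $K\subset N$ with $|K|=k$, we have

$$\sum_{j\in K}\prod_{h\in K\setminus j}\theta_{jh}=[k]=\sum_{j\in K}\prod_{h\in K\setminus j}\theta_{hj}.\tag{4.2}$$

Indeed, the form $\prod_{h\in K}\theta(x,z_h)\,dx/x$ has residue $q^k$ at $0$, residue $-q^{-k}$ at $\infty$, and residue $-(q-q^{-1})\prod_{h\ne j}\theta_{jh}$ at $z_j$. These sum to zero, which is the first equality. Exchanging $q$ and $q^{-1}$ gives the second.

The two equalities in (4.2) are exactly (W4) and its mirror image.

### 4.5. The square

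On two singleton steps, $(\mathbf{SM}G)(i,j)$ equals $\theta_{ij}(G(i,j)-G(j,i))$ if $i\neq j$, and $0$ if $i=j$. So the left side of (W5), applied to $F$ and evaluated on a path $(i,J)$ with $|J|=k$, is

$$\sum_{j\in J\setminus i}\theta_{ij}\,\frac{(\mathbf SF)(i,j,J\setminus j)-(\mathbf SF)(j,i,J\setminus j)}{\langle j|J\setminus j\rangle(t^{\{i\}}z)}.\tag{4.3}$$

Here $\mathbf S$ splits the second step.

*Case $i\in J$.* This always holds when $k=n$. The second term of each numerator vanishes, because $i\in J\setminus j$. By (4.1) and (4.2), what remains is
$$\sum_{j\in J\setminus i}\theta_{ij}\,\theta(z_j,tz_i)\prod_{h\in J\setminus\{i,j\}}\theta_{jh}\cdot F(i,J)=[k-1]\,F(i,J).$$
The term $S_{k,1}M_{k,1}$ contributes zero on this path, so (W5) holds.

*Case $i\notin J$.* Put $K=J\sqcup\{i\}$. No rescaled coordinate occurs in any coefficient. The first terms in (4.3) give $F(i,J)$ with coefficient
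$$\sum_{j\in J}([2]-\theta_{ji})\prod_{h\in J\setminus j}\theta_{jh}=[2][k]-[k+1]+\prod_{h\in J}\theta_{ih}=[k-1]+\frac{\langle i|J\rangle_q}{\langle i|J\rangle},$$
where we used (4.2) for $J$ and for $K$. The second term for $j\in J$ gives $F(j,K\setminus j)$ with coefficient
$$-\theta_{ij}\,\frac{\langle i|J\setminus j\rangle_q}{\langle j|J\setminus j\rangle}=\frac{\langle i|J\rangle_q}{\langle j|K\setminus j\rangle}.$$
The total is $[k-1]F(i,J)+(\mathbf{SM}F)(i,J)$, as required.

For the mirror image, evaluate on a path $(J,i)$. Put $z_i'=tz_i$ if $i\in J$, and $z'_i=z_i$ otherwise. Then (4.3) is replaced by
$$\sum_{j\in J\setminus i}\theta(z_j,z_i')\,\frac{(\mathbf SF)(J\setminus j,j,i)-(\mathbf SF)(J\setminus j,i,j)}{\langle J\setminus j|j\rangle},$$
where $\mathbf S$ now splits the first step. If $i\in J$, the second terms vanish, and the coefficient of $F(J,i)$ is
$$\sum_{j\in J\setminus i}\theta(z_j,tz_i)\,\theta_{ij}\prod_{h\in J\setminus\{i,j\}}\theta_{hj}=[k-1].$$
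If $i\notin J$, the previous computation applies with the two arguments of every $\theta$, every bracket and $F$ exchanged. This completes the proof of Theorem 3.5. ∎

## 5. Supplementary: the flip on bimodules

Let $\tau$ be the ring involution of $R$ with $\tau(x_i)=x_{1-i}$ and $\tau(u)=u^{-1}$. On $(R_b,R_a)$-bimodules, $\Upsilon_S$ is defined in [ET26, §§5.3, 7.3] as duality over $R_a$ followed by transport along $\tau$.

This functor is $\tau$-semilinear, so we compare it with the semilinear extension of $\Upsilon_W$. That extension exists because $\tau$ fixes the coefficients of the web relations. Strict equality cannot hold for all admissible scalars: a tag goes to $\lambda_k\,\mathrm{id}$, and $\tau$ need not fix $\lambda_k$.

**Proposition 5.1.** *Over $A$, the semilinear 2-functors $\Upsilon_S\,\mathrm{GS}_\zeta$ and $\mathrm{GS}_\zeta\,\Upsilon_W$ are isomorphic.*

*Proof.* Identify $B_{ba}$ with its dual through the form $(g,g')=\partial^{ab}_a(gg')$. On tensor products the induced form is $(f\otimes g,f'\otimes g')=(g,(f,f')g')$, and duality sends a map to its adjoint. The maps (3.1) are adjoint to each other, since
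$$(f\otimes g,\mathsf s h)=\sum_\iota\partial^{ab}_a\Big(g\,\varphi_\iota^*\,\partial^{ab}_b\big(\varphi_\iota\,\partial^{abc}_{ab}(fh)\big)\Big)=\partial^{abc}_a(fgh)=(\mathsf m(f\otimes g),h).$$
Also $\tau(\alpha_{ij})=-\zeta^{i-j}\alpha_{1-j,1-i}$. So $\tau$ carries each trace to a unit multiple of a trace, and the unit is unchanged by translating the colors.

It follows that $G=\Upsilon_S\,\mathrm{GS}_\zeta\,\Upsilon_W^{-1}$ is a linear 2-functor which agrees with $\mathrm{GS}_\zeta$ on 1-morphisms. On each generator it differs from $\mathrm{GS}_\zeta$ by a unit independent of the coloring. We remove these units by rescaling strands, which replaces $G$ by an isomorphic 2-functor.

By (W3), the units for the merges satisfy (3.3). So they equal $g_{k+l}/(g_kg_l)$, by Lemma 3.3. Rescale the upward strand between $a+k$ and $a$ by
$$g_k^{-1}\,g_n^{\lfloor(a+k)/n\rfloor-\lfloor a/n\rfloor}.$$
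This factor depends only on $k$ and on $a$ modulo $n$, and it equals $1$ for $k=n$. Now $G$ and $\mathrm{GS}_\zeta$ agree on all merges, including those with $k+l=n$. The units for the splits still do not depend on colors and satisfy (3.3). By (W4) they equal $1$ for $l=1$, so they all equal $1$.

Rescale the downward strands so that the functors agree on inward left-pointing tags. By (W2) they also agree on outward ones. The factorizations of $M_{k,n-k}$ and $S_{k,n-k}$ after Definition 3.4 then give agreement on right-to-left caps and left-to-right cups. The zigzag relations give agreement on the other cups and caps. ∎

## References

- [Big18] S. Bigelow, *A new approach to the $SL_n$ spider*, arXiv:1808.10575.
- [CK18] S. Cautis and J. Kamnitzer, *Quantum K-theoretic geometric Satake: the $SL_n$ case*, Compos. Math. 154 (2018).
- [CKM14] S. Cautis, J. Kamnitzer and S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. 360 (2014).
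- [dCM02] M. de Cataldo and L. Migliorini, *The hard Lefschetz theorem and the topology of semismall maps*, Ann. Sci. École Norm. Sup. 35 (2002).
- [Dem73] M. Demazure, *Invariants symétriques entiers des groupes de Weyl et torsion*, Invent. Math. 21 (1973).
- [Eli17] B. Elias, *Quantum Satake in type A. Part I*, J. Comb. Algebra 1 (2017).
- [ESW17] B. Elias, N. Snyder and G. Williamson, *On cubes of Frobenius extensions*, arXiv:1308.5994.
- [ET26] B. Elias and K. P. Thomas, *Quantum Satake in type A: the general and generic case*, arXiv:2609.23253.
- [EW14] B. Elias and G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014).
- [EW23] B. Elias and G. Williamson, *Localized calculus for the Hecke category*, arXiv:2011.05432.
- [FKK13] B. Fontaine, J. Kamnitzer and G. Kuperberg, *Buildings, spiders, and geometric Satake*, Compos. Math. 149 (2013).
- [JMO88] M. Jimbo, T. Miwa and M. Okado, *Solvable lattice models related to the vector representation of classical simple Lie algebras*, Comm. Math. Phys. 116 (1988).
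- [Kno05] F. Knop, *On the Kazhdan–Lusztig basis of a spherical Hecke algebra*, Represent. Theory 9 (2005).
- [Lus83] G. Lusztig, *Singularities, character formulas, and a $q$-analog of weight multiplicities*, Astérisque 101–102 (1983).
- [Mac95] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford University Press, 1995.
- [Soe07] W. Soergel, *Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007).
- [Wil11] G. Williamson, *Singular Soergel bimodules*, Int. Math. Res. Not. (2011), arXiv:1010.1283.
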